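\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\begin{document}

\title{Entangled states of vibrational modes reachable in a lossy
multi-membrane optomechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which states of $N$ membranes can be prepared by
laser pulses applied to a common cavity mode, when the cavity is lossy
and the membranes are heated by white force noise. After a critical time
fixed by the mechanical frequencies, a state can be prepared if and only
if it is the output of a certain Gaussian random-displacement channel.
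The channel depends neither on the cavity linewidth nor on the overall
single-photon coupling. It is the identity when there is no heating, and
also for one membrane at any heating rate. Photon blockade, resolved
sidebands and precooling are therefore unnecessary in principle, although
our construction uses very strong pulses. No controller acting through
the same collective coordinate can reach more states, even with feedback
or postselection. As examples, we obtain the optimal fidelities of Bell,
NOON, GHZ and W states.
\end{abstract}

\maketitle

\section{Introduction}

Entangled states of mechanical resonators are a resource for quantum
information processing and for tests of quantum mechanics with massive
objects~\cite{RMP}. Phonon Bell and NOON states have been synthesized
with superconducting qubits~\cite{Chou}. It is natural to ask which
states can be made by radiation pressure alone.

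Xu, Zhao and Liu~\cite{XZL} proposed an answer for $N$ membranes in one
cavity. Photon blockade turns the cavity into a two-level system, and
sideband pulses then build entangled phonon states as for trapped ions.
Their scheme needs single-photon strong coupling, resolved sidebands and
a start in the ground state. Dissipation is discussed only qualitatively.

Later work has relaxed these conditions for particular states. Shaped
drives produce a cubic gate on a weakly coupled mirror~\cite{Latmiral}.
Dissipation can produce cat states~\cite{Hauer} and non-Gaussian
entanglement~\cite{Neto}. Wigner negativity can be generated
deterministically with unresolved sidebands, and squeezing lowers the
coupling that this requires~\cite{Clarke}. General targets have been
treated by numerical optimal control, with an added atom~\cite{Bergholm}
or with a cubic trapping potential~\cite{Grochowski}. These works give
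the fidelities of specific protocols. The full reachable set is known for
an open qubit~\cite{Abraamian}, but to our knowledge not for a
dissipative optomechanical system.

Here we find this set for the Hamiltonian of Ref.~\cite{XZL} with cavity
loss and thermal force noise. We show that an arbitrarily weak coupling
to a lossy cavity is as powerful as an ideal quantum controller. The only
remaining error is the part of the thermal motion that cannot be inferred
from the coordinate seen by the cavity.

Several ingredients are known. Gaussian gates from short pulses were
developed in Refs.~\cite{Vanner,Khosla,Bennett}. Squeezing is known to
amplify a nonlinearity faster than
decoherence~\cite{Yanagimoto,Tiwari,Grochowski}. Conjugating a drift by
fast operations is a tool of small-time
control~\cite{Beauchard,Agrachev}, and a cubic gate completes the
Gaussian gates to a universal set~\cite{Lloyd}. Kalman filtering is
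standard in optomechanics~\cite{Doherty,Huang}, as is the obstruction to
cooling caused by dark modes~\cite{Genes}. What is new is the exact
characterization of the reachable states, and a construction that attains
it for every target.

In Sec.~II we introduce the model and state the result. In Sec.~III we
construct the pulse sequences, and in Sec.~IV we prove that they cannot
be improved. Section~V treats Bell, NOON, GHZ and W states. Limitations
and conclusions are given in Sec.~VI.

\section{Theoretical model}

\subsection{Hamiltonian and master equation}

We set $\hbar=1$ and work in the frame rotating at the cavity frequency.
The Hamiltonian is
\begin{eqnarray}
H&=&H_m+n\sum_{j=1}^N g_j(b_j+b_j^\dagger)
+\Omega(t)a^\dagger+\Omega^*(t)a ,\nonumber\\
H_m&=&\frac12\sum_{j=1}^N(p_j^2+\omega_j^2q_j^2),\label{H}
\end{eqnarray}
where $n=a^\dagger a$ and
$b_j=(\omega_jq_j+ip_j)/\sqrt{2\omega_j}$. The only control is the
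piecewise constant complex drive $\Omega(t)$. We assume throughout that
the $\omega_j>0$ are distinct and that all $g_j\neq0$.

Define $g>0$ and a unit vector $u$ by $gu_j=\sqrt{2\omega_j}\,g_j$. The
interaction is then $g\,n\,q_0$, with $q_0=\sum_ju_jq_j$. We call the
pair $q_0$, $p_0=\sum_ju_jp_j$ the bright mode. The $N-1$ orthogonal
combinations are the dark modes. We write $a=(X+iY)/\sqrt2$.

The state obeys
\begin{eqnarray}
\dot\rho&=&-i[H,\rho]+\kappa\big(a\rho a^\dagger-\tfrac12\{n,\rho\}\big)
\nonumber\\
&&-\frac12\sum_jD_j[q_j,[q_j,\rho]],\qquad D_j=2\omega_j\Gamma_j .
\label{ME}
\end{eqnarray}
Here $\kappa$ is the cavity decay rate and $\Gamma_j$ is the heating rate
in phonons per unit time. The last term is the average effect of white
forces $f_j$ with $\E f_j(t)f_k(t')=D_j\delta_{jk}\delta(t-t')$. It
describes a Brownian bath in the limit of high quality factor at fixed
heating rate. We denote the generator with $\Omega=0$ by $\cL_0$ and its
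purely mechanical part by $\cL_m$.

Let $R=(q_1,\dots,q_N,p_1,\dots,p_N)^T$, with free motion $\dot R=AR$.
The displacement $W(z)$ satisfies $W^\dagger RW=R+z$. With $c=(u,0)$ and
$h=(0,-u)$ we have
\begin{equation}
q_0=c^TR,\qquad e^{-isq_0}=W(sh).
\end{equation}
By our assumptions, the vectors $e^{At}h$ with $t$ in any open interval
span $\mathbb{R}^{2N}$, and so do the vectors $e^{A^Tt}c$. We write
$\Ad\,U$ for the map $\rho\mapsto U\rho U^\dagger$, and $W_c(\alpha)$ for
$e^{\alpha a^\dagger-\alpha^*a}$.

\subsection{Hidden noise and critical time}

Consider the classical motion
\begin{equation}
\dot\zeta=A\zeta+(0,f),\qquad y(t)=c^T\zeta(t),\label{zeta}
\end{equation}
where $\zeta(0)$ is Gaussian with mean zero and covariance $\Lambda I$.
Write $\zeta(t)=e^{At}\zeta(0)+\zeta^f(t)$. Let $\Sigma_\Lambda(T)$ be
the covariance of $\zeta(T)$ conditioned on the path $y(t)$,
$0\le t\le T$, and define
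\begin{equation}
\Sigma(T)=\lim_{\Lambda\to\infty}\Sigma_\Lambda(T).
\end{equation}
This is the thermal motion that remains unknown when the bright
coordinate is observed perfectly.

\begin{lemma}\label{est}
The limit exists for every $T>0$. There are times $0<t_1<\dots<t_K<T$ and
vectors $w_k$ such that
\begin{equation}
e=\zeta(T)-\sum_kw_k\,y(t_k)\label{err}
\end{equation}
does not involve $\zeta(0)$ and has covariance arbitrarily close to
$\Sigma(T)$.
\end{lemma}

The proof is in Appendix~B. For any covariance $\Sigma$ we define the
channel
\begin{equation}
\cN_\Sigma(\rho)=\E\,W(z)\rho W(z)^\dagger ,
\end{equation}
where $z$ is Gaussian with mean zero and covariance $\Sigma$. For fixed
$\rho$ it is continuous in $\Sigma$ in the trace norm.

Let $T_*$ be the largest $T$ for which some nonzero function
\begin{equation}
\varphi(t)=v^Te^{At}h,\qquad v\in\mathbb{R}^{2N},\label{phi}
\end{equation}
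is nonnegative on $[0,T]$. These functions are exactly the real
combinations of $\cos\omega_jt$ and $\sin\omega_jt$. The maximum is
attained because the sphere $|v|=1$ is compact, and
\begin{equation}
\frac{\pi}{\min_j\omega_j}\le T_*\le\sum_j\frac{\pi}{\omega_j}.
\end{equation}
The lower bound comes from a single sine. For the upper bound (compare
Ref.~\cite{Kozma}), the sum of
$\varphi(t+\sum_j\epsilon_j\pi/\omega_j)$ over $\epsilon_j\in\{0,1\}$
vanishes identically. A function that is nonnegative on a longer interval
thus vanishes on an interval, and so is zero.

\subsection{The reachable states}

We call a state $\sigma$ of the membranes \emph{preparable in time $T$}
if, for every initial state of the cavity and membranes and every
$\epsilon>0$, some drive on $[0,T]$ leaves the membranes within
$\epsilon$ of $\sigma$ in trace norm.

\begin{theorem}\label{main}
Let $\kappa\ge0$ and $\Gamma_j\ge0$ be arbitrary.

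(a) For $T>T_*$, a state $\sigma$ is preparable in time $T$ if and only
if
\begin{equation}
\sigma=\cN_{\Sigma(T)}(\rho)\quad\text{for some state }\rho .\label{set}
\end{equation}

(b) Condition (\ref{set}) remains necessary if the cavity is replaced by
any quantum controller that couples to the membranes only through $q_0$,
with measurement, feedback and postselection allowed.

(c) For $T\le T_*$, no drive protocol makes any state preparable in time
$T$.
\end{theorem}

Neither $\kappa$ nor $g$ enters $\Sigma(T)$. If all $\Gamma_j=0$, then
$\Sigma(T)=0$, so every state of the $N$ membranes is preparable. The
path $y$ determines both $y(T)$ and $\dot y(T)$, so $\Sigma(T)$ never
affects the bright mode. In particular, every state of a single membrane
is preparable at any heating rate, in any time longer than half a period.

\section{Engineering entangled states without photon blockade}

We now prove that Eq.~(\ref{set}) is sufficient. A \emph{sequence} is a
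finite product of undriven evolutions $e^{t\cL_0}$, cavity displacements
$W_c(\alpha)$, and two auxiliary operations, $W(z)$ and $e^{-i\theta n}$.
Its duration is the sum of the times $t$. The auxiliary operations are
removed in Sec.~III\,D.

Let $\cC(T)$ be the set of channels that are strong limits of sequences
whose durations tend to $T$. Strong convergence means trace-norm
convergence on each input. Channels are contractions, so products of
strongly convergent channels converge, and a limit of elements of
$\cC(T_l)$ with $T_l\to T$ lies in $\cC(T)$. Let $\cG$ be the set of
unitaries $U$ with $\Ad\,U\in\cC(0)$. It is closed under products and
strong limits. We ignore global phases.

\subsection{The time evolution operators}

All gates come from the following lemma, proved in Appendix~A.

\begin{lemma}\label{fast}
Let $U_\lambda$ be Gaussian unitaries with
$U_\lambda,U_\lambda^\dagger\in\cG$. Let $\cL_\lambda$ be $\cL_0$ with
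each operator $O$ replaced by $U_\lambda^\dagger OU_\lambda$. Let
$K_\lambda$ be Hamiltonians of degree at most two with
$e^{-itK_\lambda}\in\cG$ for all real $t$. Suppose that $t_\lambda\to0^+$
and that, coefficient by coefficient,
\begin{equation}
t_\lambda\cL_\lambda-i[K_\lambda,\cdot\,]\to-i[H_*,\cdot\,],
\end{equation}
where $H_*$ has degree at most two or is a multiple of $X^2q_0$. Then
$e^{-iH_*}\in\cG$.
\end{lemma}

\begin{prop}\label{univ}
Every unitary on the cavity and the bright mode belongs to $\cG$.
\end{prop}

We prove this in six steps, with $|\lambda|\to\infty$ in each. We say
that an operator $O$ is \emph{available} if $e^{-isO}\in\cG$ for all real
$s$.

In step (i), we take $U_\lambda=W_c(\lambda/\sqrt2)$. Then
\begin{equation}
\cL_\lambda=\cL_0-i\Big[g\lambda Xq_0+\frac{g\lambda^2}{2}q_0
-\frac{\kappa\lambda}{2}Y,\ \cdot\,\Big].\label{disp}
\end{equation}
We choose $t_\lambda=s/(g\lambda)$, with $\lambda$ of the same sign as
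$s$, and let $K_\lambda$ cancel the two linear terms. This gives
$H_*=sXq_0$. A cavity rotation then makes $Yq_0$ available as well.

In step (ii), we use the identity
\begin{equation}
e^{-iO}e^{-iO'}e^{iO}e^{iO'}=e^{-[O,O']}.\label{comm}
\end{equation}
It is the Weyl relation whenever $O$ and $O'$ are conjugate quadratures
of one mode, multiplied by functions of a quadrature of the other. Since
$[Xq_0,Yq_0]=iq_0^2$, the operator $q_0^2$ is available. This is the
geometric phase of Ref.~\cite{Khosla}.

In step (iii), we take $U_\lambda=e^{-i\lambda q_0^2/2}$. It sends $p_0$
to $p_0-\lambda q_0$ and leaves all dissipators unchanged, so
\begin{equation}
\cL_\lambda=\cL_0-i\Big[\frac{\lambda^2}{2}q_0^2
-\frac{\lambda}{2}(q_0p_0+p_0q_0),\ \cdot\,\Big].
\end{equation}
We choose $t_\lambda=-s/\lambda>0$ and cancel the $q_0^2$ term with
$K_\lambda$. Thus $q_0p_0+p_0q_0$ is available, and the bright mode can
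be squeezed in either direction.

In step (iv), we squeeze so that $q_0\to q_0/\lambda$ and
$p_0\to\lambda p_0$. The only growing term of $\cL_\lambda$ comes from
$\lambda^2p_0^2/2$. With $t_\lambda=s/\lambda^2$ and $K_\lambda=0$ we
obtain $e^{-isp_0^2/2}$ for $s>0$. The product
\begin{equation}
U_F=e^{-iq_0^2/2}e^{-ip_0^2/2}e^{-iq_0^2/2}
\end{equation}
is a quarter turn of the bright mode, and $U_F^\dagger=U_F^3$.
Conjugation by $U_F$ makes $p_0^2$, $Xp_0$ and $Yp_0$ available.
Equation~(\ref{comm}) then gives $X^2$ and $Y^2$. These operators
generate the Lie algebra of two-mode quadratic Hamiltonians. Hence all
Gaussian unitaries on the cavity and the bright mode are in $\cG$.

In step (v), we squeeze both modes, so that $X\to\lambda X$,
$Y\to Y/\lambda$, $q_0\to\lambda q_0$ and $p_0\to p_0/\lambda$. The
radiation pressure term is cubic, whereas $H_m$ and the dissipators are
quadratic. Therefore
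\begin{equation}
\cL_\lambda=-i\frac{g\lambda^3}{2}[X^2q_0,\cdot\,]+O(\lambda^2).
\end{equation}
With $t_\lambda=2s/(g\lambda^3)$ and $K_\lambda=0$ we obtain
$e^{-isX^2q_0}$ for $s>0$, whatever $g$, $\kappa$ and $\Gamma_j$ are.
Conjugation by powers of $U_F$ makes $X^2q_0$ and $X^2p_0$ available.

In step (vi), we generate the remaining unitaries. Suppose that $X^kq_0$
is available, as it is for $k=1$. Equation~(\ref{comm}) with $X^2p_0$
gives $X^{k+2}$. Gaussian conjugation gives $(X+tq_0)^{k+2}$ for all real
$t$. These operators commute, and a linear combination of them equals
$X^{k+1}q_0$. By induction, every real polynomial in $X$ is available.

Taylor polynomials converge pointwise, so dominated convergence makes
$\cos(X+\phi)$ available. Gaussian conjugation replaces $X$ by any
nonzero linear combination of $X,Y,q_0,p_0$. By the Lie product formula
for bounded operators, every Hermitian element of the algebra spanned by
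two-mode displacements is available. This algebra is irreducible. By
Kaplansky's density theorem~\cite{KR}, every bounded Hermitian operator
is a strong limit of a bounded sequence of its Hermitian elements. Every
unitary is the exponential of $i$ times a bounded Hermitian operator, so
Proposition~\ref{univ} follows.

\subsection{A quantum memory in the bright mode}

Fast gates do not suffice for $N>1$. The dark modes can be reached only
through the free motion, which takes a finite time. During that time the
bright mode has to probe them and also protect what it has stored. We now
show that it can do both.

An \emph{ideal protocol} uses a noiseless memory with a separable Hilbert
space $\cK$, initially in a chosen pure state $|\Xi\rangle$. It consists
of finitely many evolutions $e^{t\cL_m}$, which leave the memory
untouched, separated by arbitrary instantaneous unitaries on the bright
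mode and the memory.

\begin{prop}\label{sim}
Fix an initial state of the cavity and membranes. The final mechanical
state of any ideal protocol of duration $T$ is a limit of final
mechanical states of sequences whose durations tend to $T$.
\end{prop}

To prove this, we include the initial cavity in $\cK$ as a spectator. We
split $\cL_m=\cL_p+\cL'$ with $\cL_p=-i[p_0^2/2,\cdot\,]$. The generator
$\cL'$ contains the bright mode only through $q_0$. We have the strong
limits
\begin{eqnarray}
e^{t\cL_m}&=&\lim_{m\to\infty}\big(e^{t\cL_p/m}e^{t\cL'/m}\big)^m ,
\label{T1}\\
e^{t\cL'}&=&\lim_{m\to\infty}\big(e^{-t\cL_p/m}e^{t\cL_m/m}\big)^m .
\label{T2}
\end{eqnarray}
Indeed, each product is a Gaussian unitary followed by a channel
$\cN_\Sigma$. Its symplectic matrix and its noise covariance converge by
the product formula for matrices.

Divide the real line into cells $I_l=[l\eta,(l+1)\eta)$. The spaces
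$L^2(I_l)\otimes\cK$ and $L^2(I_l)$ are both separable and infinite
dimensional. Hence there is a unitary
\begin{equation}
V:L^2(\mathbb{R})\otimes\cK\to L^2(\mathbb{R})
\end{equation}
that maps the first onto the second for every $l$. It stores the memory
in the fine structure of the bright wave function within each cell. We
claim that, strongly,
\begin{equation}
\lim_{\eta\to0}\Ad\,V^\dagger\;e^{t\cL'}\,\Ad\,V
=e^{t\cL'}\otimes\mathrm{id}_\cK .\label{V}
\end{equation}

For one realization of the forces, the evolution under $\cL'$ is a
unitary $U=U(q_0)$. Here $U(x)$ is the propagator of linearly forced dark
oscillators, including a phase, and it is strongly continuous in $x$. Let
$U^\eta$ be obtained by replacing each $x\in I_l$ by $l\eta$. Then
$V^\dagger U^\eta V=U^\eta\otimes1$ exactly. Take a unit vector
$\Psi=\Psi_1\otimes\Psi_2$, where
$\Psi_1\in L^2(\mathbb{R})\otimes\cK$ is supported in $|x|\le L$ and
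$\Psi_2$ is a unit vector of the dark modes. Both $\|(U-U^\eta)V\Psi\|$
and $\|(U-U^\eta)\Psi\|$ are at most
\begin{equation}
\sup_{|x|,|x'|\le L+\eta,\ |x-x'|\le\eta}\|[U(x)-U(x')]\Psi_2\| ,
\end{equation}
which tends to zero. Such vectors span a dense subspace, so
$V^\dagger UV\to U\otimes1$ strongly. Averaging over the forces proves
Eq.~(\ref{V}).

We now rewrite the ideal protocol in three stages. Each stage keeps the
duration and changes the output by as little as we wish. First,
Eq.~(\ref{T1}) replaces the evolutions $e^{t\cL_m}$ by evolutions
$e^{t\cL'}$ and unitaries. Second, we use Eq.~(\ref{V}) with one common
$\eta$. Each unitary $U$ of the protocol then appears as $VUV^\dagger$,
which acts on the bright mode alone. Third, Eq.~(\ref{T2}) restores the
evolutions $e^{t\cL_m}$.

What remains is an initial $V$, a product of bright-mode unitaries and
evolutions $e^{t\cL_m}$, and a final $V^\dagger$. When the cavity is
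empty, it stays empty under $e^{t\cL_0}$ and the membranes evolve by
$e^{t\cL_m}$. We therefore begin and end with the maps
\begin{eqnarray}
|k\rangle_c|\phi\rangle&\mapsto&|0\rangle_c\,
V(|\phi\rangle|k\rangle|\Xi\rangle),\\
|0\rangle_c\,V(|\phi\rangle|k'\rangle)&\mapsto&|k'\rangle_c|\phi\rangle .
\end{eqnarray}
In the second map, $\cK$ is identified with the Hilbert space of the
cavity. Both maps are isometries on subspaces of the cavity and bright
mode. Each agrees with a unitary on any finite-dimensional subspace of
its domain, so it can be approximated by unitaries on the given state.
Proposition~\ref{univ} supplies all the unitaries, which proves
Proposition~\ref{sim}.

\subsection{Generation of the target state}

We next give an ideal protocol that produces $\cN_{\Sigma(T)}(\rho)$ to
any accuracy. Take $t_k$ and $w_k$ from Lemma~\ref{est}. The memory
contains $K$ meters with $[x_k,r_k]=i$.

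In step (i), we apply $e^{-iq_0r_k}$ at each time $t_k$. In the
Heisenberg picture this gives
\begin{equation}
x_k\to x_k+q_0,\qquad R\to R+h\,r_k .
\end{equation}

In step (ii), we choose $2N$ times $t'_l\in(t_K,T)$ for which the vectors
$e^{A(T-t'_l)}h$ form a basis. At time $t'_l$ we apply $e^{-iq_0F_l}$,
where the $F_l$ are the linear combinations of the $x_k$ defined by
\begin{equation}
\sum_le^{A(T-t'_l)}h\,F_l=-\sum_kw_kx_k .
\end{equation}
This sends $R$ to $R+hF_l$ and leaves all $x_k$ unchanged.

For fixed forces the Heisenberg equations are linear. With
$R^0(t)=e^{At}R(0)+\zeta^f(t)$, their solution is
\begin{equation}
R(T)=R^0(T)-\sum_kw_k\,c^TR^0(t_k)+Z=e+Z .\label{load}
\end{equation}
The components of $Z$ are fixed linear combinations of the initial meter
quadratures. The operator $R(0)$ has cancelled by Lemma~\ref{est}, and
$e$ is the classical error (\ref{err}).

The evolution is unitary and $e$ is a vector of numbers. Hence $Z$ has
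the same commutation relations as $R$. After a linear canonical
transformation of the meters, $Z$ is the quadrature vector of $N$ meter
modes. We choose $|\Xi\rangle$ so that these modes are in the state
$\rho$, using further memory to purify it. Equation~(\ref{load}) then
gives
\begin{equation}
\big\langle e^{i\xi^TR(T)}\big\rangle
=\E e^{i\xi^Te}\ \mathrm{tr}\big[\rho\,e^{i\xi^TR}\big].
\end{equation}
So the final state is $\cN_{\mathrm{Cov}(e)}(\rho)$ for every initial
state, and $\mathrm{Cov}(e)$ is as close to $\Sigma(T)$ as we wish. As in
continuous-variable teleportation~\cite{BK}, linear couplings transfer an
arbitrary state with additive noise.

We let the real system idle until $t_1$, and apply Proposition~\ref{sim}
to the rest of this protocol. A small change of the idle time makes the
total duration exactly $T$. By continuity of $e^{t\cL_0}$, it changes the
output by a small amount.

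\subsection{Realization by laser pulses}

It remains to remove the auxiliary operations. Passing to a frame that
follows a free classical trajectory shows that
\begin{equation}
e^{t\cL_0}\,\Ad\,W(z)=\Ad\big[W(e^{At}z)e^{-i\theta n}\big]\,e^{t\cL_0},
\label{cov}
\end{equation}
with $\theta=g\int_0^tc^Te^{At'}z\,dt'$. The rotation $e^{-i\theta n}$
commutes with $e^{t\cL_0}$, and moving it past $W_c(\alpha)$ only changes
the phase of $\alpha$. Our sequence therefore equals
$\Ad[W(z)e^{-i\theta n}]\,\Phi$ for some $z$ and $\theta$, where $\Phi$
contains only cavity displacements and undriven evolutions. The final
rotation does not affect the membranes.

The final displacement must be made by radiation pressure. In
Eq.~(\ref{disp}), take $t_\lambda=2s/(g\lambda^2)$ and $K_\lambda=0$.
The estimate of Appendix~A shows that two cavity displacements separated
by a short wait approximate the kick $W(sh)$. Only $s\ge0$ is obtained in
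this way, so we have a control of one sign~\cite{Brammer}.

For $T>T_*$, the convex cone generated by the vectors $e^{At}h$,
$0\le t\le T$, is all of $\mathbb{R}^{2N}$. Otherwise it would lie in a
half-space, and some nonzero function (\ref{phi}) would be nonnegative on
$[0,T]$. Hence
\begin{equation}
z=\sum_ls_l\,e^{A(T-t''_l)}h,\qquad s_l\ge0,\quad t''_l\in[0,T],
\end{equation}
with finitely many terms. We insert the kicks $W(s_lh)$ into $\Phi$ at
the times $t''_l$ and correct the phases of later cavity displacements
according to Eq.~(\ref{cov}). The result is
$\Ad[W(z)e^{-i\theta'n}]\,\Phi$, which has the required mechanical
output.

Finally, we replace each kick by its approximation and each $W_c(\alpha)$
by a short square pulse (Appendix~A). The added time can be arbitrarily
small and is taken from one of the waits. This completes the proof of
sufficiency in Theorem~\ref{main}(a).

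\section{Limits on the preparation of entangled states}

\subsection{Thermal noise}

Consider any controller with an interaction $q_0\otimes F(t)$ and with
arbitrary Hamiltonian and dissipative dynamics of its own. Measurement
records and feedback devices count as parts of the controller. The cavity
is the case $F=gn$. We start the membranes in the state
$\cN_{\Lambda I}(|0\rangle\langle0|)$, that is, in the ground state
displaced by the random vector $\zeta(0)$.

For each realization of $\zeta(0)$ and of the forces, write the joint
state as $W(\zeta(t))\tilde\rho(t)W(\zeta(t))^\dagger$. By
Eq.~(\ref{zeta}), the forces drop out of the equation for $\tilde\rho$.
The only change is that the interaction becomes $[q_0+y(t)]\otimes F(t)$.
Thus $\tilde\rho(T)$ depends on the realization only through the path
$y$.

The variables $\zeta(T)$ and $y$ are jointly Gaussian. Hence
$\zeta(T)=\hat\zeta[y]+e_\Lambda$, where $e_\Lambda$ is independent of
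$y$ and has covariance $\Sigma_\Lambda(T)$. With $\tilde\rho_m$ the
mechanical part of $\tilde\rho(T)$, the final state of the membranes is
\begin{equation}
\cN_{\Sigma_\Lambda(T)}\Big(\E\,W(\hat\zeta[y])\,\tilde\rho_m[y]\,
W(\hat\zeta[y])^\dagger\Big).\label{nogo}
\end{equation}
The same holds, up to normalization, after conditioning on any outcome
registered in the controller.

Now let $\sigma$ be preparable, and put
$\chi_\sigma(\xi)=\mathrm{tr}[\sigma e^{i\xi^TR}]$. By Eq.~(\ref{nogo}),
the function $\chi_\sigma(\xi)e^{\xi^T\Sigma_\Lambda(T)\xi/2}$ is a
pointwise limit of characteristic functions for every $\Lambda$. We use
the quantum Bochner theorem~\cite{Holevo}. It states that $\chi$ is the
characteristic function of a state if and only if $\chi$ is continuous,
$\chi(0)=1$, and all finite matrices
$\chi(\xi_k-\xi_l)e^{i\xi_k^TJ\xi_l/2}$ are positive semidefinite, where
$J$ is the symplectic form. The last condition survives pointwise limits,
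including the limit $\Lambda\to\infty$. So the continuous function
$\chi_\sigma(\xi)e^{\xi^T\Sigma(T)\xi/2}$ is the characteristic function
of a state $\rho$. This is Eq.~(\ref{set}), and parts (a) and (b) of the
theorem are proved.

\subsection{The sign of the radiation pressure}

Let $T\le T_*$, and choose $v\neq0$ with $\varphi\ge0$ on $[0,T]$. For
fixed forces, consider the quadrature
\begin{equation}
Q(t)=v^Te^{A(T-t)}[R-\zeta^f(t)].
\end{equation}
Its explicit time dependence cancels the free motion and the forces. It
commutes with the drive and the loss. For a smooth bounded increasing
function $\vartheta$ with bounded derivative, we therefore have
\begin{equation}
\frac{d}{dt}\langle\vartheta(Q)\rangle
=g\,\varphi(T-t)\,\langle n\,\vartheta'(Q)\rangle\ge0 .
\end{equation}
Thus, for any drive, the probability that $v^TR\le x$ at time $T$ is at
most the probability that $Q(0)+v^T\zeta^f(T)\le x$.

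Start with an empty cavity and a mechanical coherent state with very
large $\langle Q(0)\rangle$. The second probability is then arbitrarily
small at fixed $x$. Any given $\sigma$ assigns probability at least $1/2$
to $v^TR\le x$ for some $x$, so it cannot be approached from this initial
state. This proves part (c).

\section{Optimal fidelities of typical entangled states}

We now take all $\Gamma_j>0$ and $T\to\infty$. In this limit $\Sigma(T)$
and every $\Sigma_\Lambda(T)$ tend to the same matrix $\Sigma$
(Appendix~B). The derivation of Eq.~(\ref{nogo}) with $\Lambda=0$ applies
to any initial state. Since $\cN_\Sigma$ is its own adjoint, the best
long-time fidelity with a pure target $\psi$, from any initial state, is
\begin{equation}
F(\psi)=\big\|\cN_\Sigma(|\psi\rangle\langle\psi|)\big\| ,\label{F}
\end{equation}
the largest eigenvalue of this operator.

To give $\Sigma$ explicitly, let $d_j(s)=\prod_{k\neq j}(s^2+\omega_k^2)$.
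Let $M(s)$ be the real polynomial with positive leading coefficient and
all roots in $\mathrm{Re}\,s<0$ such that
\begin{equation}
M(s)M(-s)=\sum_ju_j^2D_j\,d_j(s)^2 .\label{M}
\end{equation}
For $\alpha=\pm j$ put $\omega_\alpha=\pm\omega_j$ and
$e_\alpha=\delta p_j+i\omega_\alpha\delta q_j$, where
$(\delta q,\delta p)$ has covariance $\Sigma$.

\begin{prop}\label{closed}
Let $k_\alpha=M(i\omega_\alpha)/[u_jd_j(i\omega_\alpha)]$. For
$\beta\neq\alpha$,
\begin{equation}
\E\,e_\alpha e_\beta^*=
\frac{k_\alpha k_\beta^*-D_j\delta_{\alpha,-\beta}}
{i(\omega_\alpha-\omega_\beta)} .\label{off}
\end{equation}
The number of phonons added to membrane $j$ is
$\nu_j=\E|e_j|^2/2\omega_j=\Gamma_j\tau_j$, with
\begin{equation}
\tau_j=\mathrm{Re}\frac{M'(i\omega_j)}{M(i\omega_j)}
=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}
\frac{\ln[\sum_kS_k(\omega)/S_j(\omega)]}{(\omega-\omega_j)^2},
\label{tau}
\end{equation}
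where $S_j(\omega)=u_j^2D_j/(\omega^2-\omega_j^2)^2$.
\end{prop}

The proof is in Appendix~B. Each membrane keeps the heat that it receives
during a time $\tau_j$. The integral shows that adding further membranes
can only increase $\tau_j$.

Scaling all $\Gamma_j$ by a common factor scales $\Sigma$ by that factor.
For targets with finitely many phonons, we can thus apply first-order
perturbation theory to the simple eigenvalue $1$ of
$|\psi\rangle\langle\psi|$. With $\delta b_j=ie_{-j}/\sqrt{2\omega_j}$,
the result is
\begin{equation}
1-F=\E\,\mathrm{Var}_\psi\Big[i\sum_j
(\delta b_j\,b_j^\dagger-\delta b_j^*\,b_j)\Big]+O(\Gamma^2).
\label{first}
\end{equation}

\subsection{Bell and NOON states of two mechanical modes}

For $N=2$, put $\mu_j=u_j^2D_j/(u_1^2D_1+u_2^2D_2)$ and
\begin{eqnarray}
&\Delta=|\omega_1^2-\omega_2^2|,\qquad
\bar\omega^2=\mu_1\omega_2^2+\mu_2\omega_1^2,&\nonumber\\
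&B=(\bar\omega^4+\mu_1\mu_2\Delta^2)^{1/2}.&
\end{eqnarray}
Then $M(s)\propto s^2+\sqrt{2(B-\bar\omega^2)}\,s+B$, and
\begin{equation}
\tau_j=\frac{\sqrt{2(B-\bar\omega^2)}\,(B+\omega_j^2)}{\mu_j\Delta^2}.
\label{tau2}
\end{equation}
For the NOON state $(|m,0\rangle+|0,m\rangle)/\sqrt2$ with $m\ge2$,
Eq.~(\ref{first}) gives
\begin{equation}
1-F_{\rm NOON}=(m+1)(\nu_1+\nu_2)+O(\Gamma^2).
\end{equation}

A result to all orders follows for $g_1=g_2$ and
$\Gamma_1=\Gamma_2=\Gamma$. Let $\delta\omega=|\omega_1-\omega_2|$, and
take $\delta\omega/\omega_1\to0$ at fixed $\Gamma/\delta\omega$. Then
$\tau_j\,\delta\omega\to1$, and Eq.~(\ref{off}) shows that
$\E\,\delta b_j\delta b_k\to0$. The channel adds
$\nu=2\Gamma/\delta\omega$ thermal phonons to the dark mode
$(b_1-b_2)/\sqrt2$ and nothing to the bright mode. The Bell state
$(|1,0\rangle+|0,1\rangle)/\sqrt2$ is one bright phonon with the dark
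mode in its ground state. Equation~(\ref{F}) therefore gives $1/(1+\nu)$,
that is,
\begin{equation}
F_{\rm Bell}=\frac{\delta\omega}{\delta\omega+2\Gamma}.
\end{equation}

\subsection{GHZ and W states of $N$ mechanical modes}

For the GHZ state $(|0\rangle^{\otimes N}+|1\rangle^{\otimes N})/\sqrt2$
with $N\ge3$, and for the W state
$N^{-1/2}\sum_jb_j^\dagger|0\rangle^{\otimes N}$, Eq.~(\ref{first}) gives
\begin{eqnarray}
1-F_{\rm GHZ}&=&2\sum_j\nu_j+O(\Gamma^2),\\
1-F_{\rm W}&=&\sum_j\nu_j+\frac2N\,\E\Big|\sum_j\delta b_j\Big|^2
+O(\Gamma^2).\qquad
\end{eqnarray}

These errors grow quickly when the spectrum is crowded. Order the
frequencies as $\omega_1<\dots<\omega_N$. For two membranes,
$\omega_1^2\le\bar\omega^2\le\min(\omega_2^2,B)$, so Eq.~(\ref{tau2})
gives
\begin{equation}
\tau_1\tau_2=\frac{2(B+\omega_1^2)(B+\omega_2^2)}
{(B+\bar\omega^2)\Delta^2}\ge\frac{4\omega_1^2}{\Delta^2}.
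\end{equation}
By Eq.~(\ref{tau}), the corresponding bound holds for any pair among $N$
membranes. Using $\nu_j+\nu_{j+1}\ge2\sqrt{\nu_j\nu_{j+1}}$, we find
\begin{equation}
\nu_j+\nu_{j+1}\ge\frac{\omega_1}{\omega_N}\,
\frac{2\Gamma_{\min}}{\omega_{j+1}-\omega_j},
\end{equation}
where $\Gamma_{\min}=\min_j\Gamma_j$. Summing over neighbors and applying
the Cauchy--Schwarz inequality yields
\begin{equation}
\sum_j\nu_j\ge\frac{\omega_1}{\omega_N}\,
\frac{(N-1)^2\,\Gamma_{\min}}{\omega_N-\omega_1}.\label{crowd}
\end{equation}
Thus, in a fixed frequency band, the first-order errors of GHZ and W
states grow at least as $N^2$, for all couplings and all protocols.
Reference~\cite{XZL} required well separated frequencies in order to
address individual sidebands. Equation~(\ref{crowd}) shows how much
separation any method needs.

\section{Discussions and conclusions}

We comment on the scope of the result. (i) The construction in Sec.~III
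consists of nested limits. It needs very many pulses, very large
amplitudes and large intermediate displacements, and we have not bounded
these resources. A real device would leave the linear single-mode model
(\ref{H}) before the limits are reached. The construction shows that this
model has no threshold in $g_j/\kappa$ or $\kappa/\omega_j$. It is not an
experimental proposal. The bound of Sec.~IV\,A, in contrast, applies at
any power.

(ii) We have neglected mechanical friction and assumed that the noise is
a force. A rotating-wave damping term also diffuses the positions, and
the argument of step (iii) in Sec.~III\,A then fails. We do not claim
Theorem~\ref{main} for that model.

(iii) Our definition of preparability covers all initial states.
Membranes cooled beforehand through another port can do better for a
limited time. They are still subject to Eq.~(\ref{nogo}) with
$\Lambda=0$, which has the same long-time limit.

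(iv) The assumptions on the parameters are necessary. If two frequencies
coincide or one coupling vanishes, a mechanical mode decouples from the
cavity and its state cannot be changed. The bound (\ref{set}) can be
evaded by coupling to more than one collective coordinate.

In summary, we have characterized the states of $N$ heated membranes that
can be prepared by driving one lossy cavity mode. They are exactly the
outputs of the channel $\cN_{\Sigma(T)}$, provided that $T>T_*$. Without
heating, this gives arbitrary entangled states at any coupling strength
and any linewidth. With heating, it gives the optimal fidelity of every
target, which strong coupling, auxiliary qubits, feedback and heralding
cannot improve.

\appendix

\section{The evolution and the fast gates}

We first specify the solution of Eq.~(\ref{ME}). For $\Omega=0$ and given
forces it is explicit: $n$ is conserved between photon losses, and each
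sector of fixed $n$ is a set of forced oscillators. Equation~(\ref{cov})
holds for each realization. The undriven evolution never raises $n$. For
a state with at most $n_0$ photons, the $k$th term of the Dyson series in
a constant drive is therefore bounded in trace norm by
\begin{equation}
\frac{(4|\Omega|t)^k}{k!}\sqrt{\frac{(n_0+k)!}{n_0!}} .
\end{equation}
The series converges. Its sum is the limit of alternating cavity
displacements and undriven evolutions, and so extends to a channel. As
usual, the generator acts by Eq.~(\ref{ME}) on finite-rank operators
built from Schwartz wave functions, and it preserves this class.

To prove Lemma~\ref{fast}, put
\begin{equation}
\Phi_m=\Ad\,e^{-iK_\lambda/m}\;\Ad\,U_\lambda^\dagger\;
e^{t_\lambda\cL_0/m}\,\Ad\,U_\lambda ,
\end{equation}
so that $(\Phi_m)^m\in\cC(t_\lambda)$. Take a normalized Schwartz
function $\psi$, and let $\rho_t$ be the projector on
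$\psi_t=e^{-itH_*}\psi$. For the allowed $H_*$, the path $\psi_t$ is
smooth in the Schwartz space. Define
\begin{equation}
\mathcal{R}_\lambda=t_\lambda\cL_\lambda-i[K_\lambda-H_*,\cdot\,].
\end{equation}
A contraction semigroup obeys
$\|e^{t\cL}\rho-\rho-t\cL\rho\|_1\le t^2\|\cL^2\rho\|_1/2$. Hence,
uniformly for $t\in[0,1]$,
\begin{equation}
\|\Phi_m\rho_t-\rho_{t+1/m}\|_1\le
\frac{\|\mathcal{R}_\lambda\rho_t\|_1}{m}+\frac{C_\lambda}{m^2},
\end{equation}
with $C_\lambda$ independent of $m$. Since $\Phi_m$ is a contraction, the
errors of the $m$ steps add:
\begin{equation}
\|(\Phi_m)^m\rho_0-\rho_1\|_1\le
\max_{0\le t\le1}\|\mathcal{R}_\lambda\rho_t\|_1+\frac{C_\lambda}{m}.
\label{tele}
\end{equation}
Now $\mathcal{R}_\lambda\rho_t$ is a finite sum of terms $O\rho_tO'$ with
fixed monomials $O,O'$ and coefficients that tend to zero. Also
$\|O\rho_tO'\|_1=\|O\psi_t\|\,\|O'^\dagger\psi_t\|$ is bounded. So the
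right side of Eq.~(\ref{tele}) vanishes when first $m\to\infty$ and then
$|\lambda|\to\infty$. The projectors $\rho_0$ span a dense subspace of
the trace class, which proves the lemma.

If $K_\lambda=0$, then
$(\Phi_m)^m=\Ad\,U_\lambda^\dagger\,e^{t_\lambda\cL_0}\Ad\,U_\lambda$ for
every $m$. This is the form used for the kicks in Sec.~III\,D. The same
estimate applies to a pulse $\Omega=i\alpha/t$ of length $t$, with
$H_*=i(\alpha a^\dagger-\alpha^*a)$ and remainder $t\cL_0$. It shows that
the pulse tends to $\Ad\,W_c(\alpha)$ as $t\to0$.

\section{The covariance of the hidden noise}

\subsection{Proof of Lemma~\ref{est}}

Call a linear estimate of $\zeta(T)$ unbiased if its error does not
involve $\zeta(0)$. Since the vectors $e^{A^Tt}c$ span the phase space,
some linear combination of $2N$ samples of $y$ in $(0,T)$ equals
$\zeta(0)+G$, where $G$ depends only on the forces. So unbiased estimates
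exist.

The matrix $\Sigma_\Lambda(T)$ is the least error covariance among linear
estimates. It therefore increases with $\Lambda$, and it is bounded by
the error covariance of every unbiased estimate. Hence $\Sigma(T)$ exists
and obeys the same bound.

The path $y$ is continuous in mean square. We can thus choose an estimate
from finitely many samples in $(0,T)$, with error $P\zeta(0)+e^f$, such
that
\begin{equation}
\Lambda PP^T+\mathrm{Cov}(e^f)\le\Sigma_\Lambda(T)+\Lambda^{-1}I .
\end{equation}
It follows that $P=O(\Lambda^{-1/2})$. Adding $P[\zeta(0)+G]$ to the
estimate makes it unbiased, with error $e^f-PG$. The covariance of this
error lies between $\Sigma(T)$ and $\Sigma(T)+O(\Lambda^{-1/2})$, which
proves the lemma.

\subsection{Proof of Proposition~\ref{closed}}

The path $y$ determines $\dot y=c^TA\zeta$, and
\begin{equation}
\ddot y=c^TA^2\zeta+u^Tf .
\end{equation}
The last term is white noise of intensity $D_0=\sum_ju_j^2D_j>0$. We thus
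have a nonsingular Kalman--Bucy problem for the dark variables, with the
bright variables known. It is observable because $(A,c)$ is. It is
controllable by the noise, because the dark forces retain a positive
definite covariance after their regression on $u^Tf$ is subtracted.

Under these conditions, the error covariance converges from any initial
value to a unique stationary value $\Sigma$, and the stationary filter is
asymptotically stable~\cite{KS}. This covers $\Sigma(T)$ as well, since
it solves the same Riccati equation for $T>0$. With
$\mathbf{D}=\mathrm{diag}(0,\dots,0,D_1,\dots,D_N)$, the stationary
equations are
\begin{eqnarray}
&A\Sigma+\Sigma A^T+\mathbf{D}=kk^T,\quad\Sigma c=\Sigma A^Tc=0,&
\label{ric}\\
&k=[\Sigma(A^T)^2c+\mathbf{D}A^Tc]/\sqrt{D_0}.&
\end{eqnarray}

Define a polynomial $M$ by
\begin{equation}
\phi(s)=c^T(s-A)^{-1}k=\frac{M(s)}{\prod_j(s^2+\omega_j^2)} .
\end{equation}
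We check that it is the polynomial of Sec.~V. The filter error evolves
with the matrix $A_f=A-kc^TA^2/\sqrt{D_0}$. From $c^Tk=0$ and
$c^TAk=\sqrt{D_0}$ we obtain $\det(s-A_f)=s^2M(s)/\sqrt{D_0}$. Also
$c^TA_f=c^TA$ and $c^TAA_f=0$, so the factor $s^2$ belongs to the bright
variables. The roots of $M$ are therefore the stable poles of the dark
filter.

Next, multiply the first equation in (\ref{ric}) by $c^T(s-A)^{-1}$ on
the left and by $(-s-A^T)^{-1}c$ on the right. The terms with $\Sigma$
vanish because $\Sigma c=0$. What remains is
$\phi(s)\phi(-s)=\sum_ju_j^2D_j/(s^2+\omega_j^2)^2$, which is
Eq.~(\ref{M}).

In the coordinates $p_j+i\omega_\alpha q_j$, the matrix $A$ is diagonal
with eigenvalues $i\omega_\alpha$, and $c^T$ has components
$c_\alpha=u_j/2i\omega_\alpha$. Thus
$\phi(s)=\sum_\alpha c_\alpha k_\alpha/(s-i\omega_\alpha)$, and the
residues give the stated $k_\alpha$. With
$C_{\alpha\beta}=\E\,e_\alpha e_\beta^*$, Eq.~(\ref{ric}) reads
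\begin{equation}
i(\omega_\alpha-\omega_\beta)C_{\alpha\beta}
+D_j\delta_{|\alpha|,|\beta|}=k_\alpha k_\beta^* .
\end{equation}
This gives Eq.~(\ref{off}) and $|k_j|^2=D_j$. The constraint
$\sum_\alpha c_\alpha C_{\alpha j}=0$ then fixes the diagonal:
\begin{eqnarray}
\frac{C_{jj}}{D_j}&=&\frac{1}{c_jk_j}\sum_{\alpha\neq j}
\frac{c_\alpha k_\alpha}{i\omega_j-i\omega_\alpha}+\frac{1}{2i\omega_j}
\nonumber\\
&=&\frac{M'(i\omega_j)}{M(i\omega_j)}
-\frac{d_j'(i\omega_j)}{d_j(i\omega_j)} .
\end{eqnarray}
In the second line we used that the first term on the right of the first
line is the logarithmic derivative of $(s-i\omega_j)\phi(s)$ at
$i\omega_j$. The term with $d_j$ is purely imaginary. Taking real parts
gives the first form of Eq.~(\ref{tau}).

For the second form, note that
$\sum_kS_k/S_j=|M(i\omega)|^2/[u_j^2D_jd_j(i\omega)^2]$, and that this
ratio equals $1$ at $\omega_j$. For complex $r\neq\omega_j$ we have the
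principal-value integral
\begin{equation}
\mathrm{P}\!\int\frac{d\omega}{2\pi}\,
\frac{\ln|(\omega-r)/(\omega_j-r)|^2}{(\omega-\omega_j)^2}
=\frac{|\mathrm{Im}\,r|}{|\omega_j-r|^2}.
\end{equation}
It follows by differentiating, at $x=0$, the Poisson integral of
$\ln|\omega-r|^2$ at the point $\omega_j+ix$, which equals
$\ln[(\omega_j-\mathrm{Re}\,r)^2+(x+|\mathrm{Im}\,r|)^2]$. The real roots
of $d_j(i\omega)$ contribute zero. The roots $s_l$ of $M$ contribute
$\sum_l|\mathrm{Re}\,s_l|/|i\omega_j-s_l|^2$, which is
$\mathrm{Re}[M'(i\omega_j)/M(i\omega_j)]$. This completes the proof.

\end{document}
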